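\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ee}{\varepsilon}
\def\R{\mathbb{R}}
\def\cC{\mathcal{C}^n}
\def\cH{\mathcal{H}^{n-1}}
\def\sphere{S^{n-1}}

\begin{document}

\title{THE MINKOWSKI PROBLEM FOR $p$-HARMONIC MEASURE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1<p<\infty$, the $p$-harmonic measure of a convex domain in $\R^n$ containing the origin is the boundary measure of its $p$-Green function with pole at the origin. The associated Minkowski problem, posed by Jerison for $p=2$, asks which measures on $\sphere$ are images of $p$-harmonic measure under the Gauss map.

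We solve this problem for all $n\ge2$ and $1<p<\infty$. Every Borel probability measure on $\sphere$ arises from a convex domain, which is unique up to dilation and depends continuously on the measure. The domain is bounded if and only if the measure is not concentrated on a closed hemisphere, and its boundary is of class $C^{k+2,\alpha}$ if the measure has a positive density of class $C^{k,\alpha}$. Existence is proved first for discrete measures and then by approximation, in a class of possibly unbounded sets that is compact modulo dilations.
\end{abstract}

\maketitle

\section{Introduction}

Minkowski's problem is to recover a convex body from the image of its surface area under the Gauss map; see \cite[Section~8.2]{Sch}. Jerison \cite{J89,J91} brought the problem into potential theory by replacing surface area with harmonic measure at a fixed interior point. In the plane, his problem is governed by the Schwarz--Christoffel formula. In all dimensions, he proved that a smooth positive probability density on $\sphere$ comes from a smooth convex domain, unique up to dilation, and he also studied nonsmooth solutions. He then solved the corresponding problem for the first variation of electrostatic capacity \cite{J96}.

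The capacitary problem has been extended to the $p$-Laplacian by Colesanti, Nystr\"om, Salani, Xiao, Yang, and Zhang \cite{CNSXYZ} and by Akman, Gong, Hineman, Lewis, and Vogel \cite{AGHLV}. Much less is known about the nonlinear version of Jerison's first problem. It was taken up by Akman and Mukherjee \cite{AM}, who work with the boundary measure of a positive $p$-harmonic function defined near the boundary of the domain and vanishing on it. They obtain existence for measures satisfying the conditions of Minkowski's theorem, which include having centroid at the origin.

The direct analogue of harmonic measure comes from the $p$-Green function $G_K$ of a convex set $K$ with pole at the origin. For a smooth convex body, the $p$-harmonic measure is $d\omega_K=|\nabla G_K|^{p-1}\,d\cH$ on $\partial K$. Its image $\mu_p(K,\cdot)$ under the Gauss map is a probability measure, which does not change when $K$ is dilated. The problem is as follows.

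{\em Which Borel probability measures on $\sphere$ are of the form $\mu_p(K,\cdot)$? Does the measure determine $K$ up to dilation, and is $K$ smooth when the measure has a smooth positive density?}

We answer these questions for all $n\ge2$ and $1<p<\infty$. Theorem~\ref{main} shows that every Borel probability measure $\mu$ equals $\mu_p(K,\cdot)$ for a closed convex set $K$, unique up to dilation, and that this correspondence is a homeomorphism. By Corollary~\ref{bounded}, $K$ is a convex body precisely when $\mu$ is not concentrated on a closed hemisphere. In particular, no centroid condition is needed. Theorem~\ref{regular} shows that a positive density of class $C^{k,\alpha}$, $k\ge0$, produces a boundary of class $C^{k+2,\alpha}$. For $p=2$ we claim no novelty for existence or regularity, but we are not aware of an earlier uniqueness theorem for arbitrary measures even in that case.

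Our approach is taken from the work of Gardner, Hug, Xing, and Ye \cite{GHXY} on the general dual Orlicz--Minkowski problem, which builds on \cite{BF,HLYZ}. They extend their measures to all compact convex sets containing the origin, possibly on the boundary, and prove weak continuity there. They solve the discrete problem by an extremal argument in this larger class and then pass to the limit. We do the same with the polars of those sets, which may be unbounded. Sections~\ref{green} and~\ref{measures} contain the extension and its continuity, and Sections~\ref{discrete} and~\ref{general} treat discrete and general measures.

The variational formula used in \cite{GHXY} is replaced here by a monotonicity property: enlarging a convex set increases $p$-harmonic measure on the part of the boundary that stays fixed. This allows the discrete problem to be handled in the manner of Aleksandrov's work on polyhedra with prescribed curvature \cite{Ale}. A strict form of the property, Lemma~\ref{strict}, gives uniqueness when two solutions are compared on the set where one support function exceeds the other. The latter device also goes back to Aleksandrov, and is used by Zhao \cite{Zhao} and in \cite[Section~5]{GHXY}. The regularity proof in Section~\ref{density} follows Jerison's plan \cite{J91} of establishing a doubling property on slices of the boundary and then using Caffarelli's theory \cite{C90,C91}.

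\section{Preliminaries and Background}\label{prel}

Fix $n\ge2$ and $1<p<\infty$. We write $o$ for the origin, $B^n$ for the closed unit ball, and $B(x,s)$ for the open ball with center $x$ and radius $s$. The letter $c$ denotes a positive constant that may change from one occurrence to the next and, unless stated otherwise, depends only on $n$ and $p$. Our reference for convexity is \cite{Sch}.

Let $\cC$ be the class of closed convex sets $K\ne\R^n$ with $o\in\inte K$. For $K\in\cC$, let $h_K:\sphere\to(0,\infty]$ be its support function, let $\|\cdot\|_K$ be its gauge, and put $r(K)=\dist(o,\partial K)$. A boundary point $x$ is {\em regular} if $K$ has only one outer unit normal $\nu_K(x)$ there. The regular points form a Borel set of full $\cH$-measure in $\partial K$, on which $\nu_K$ is continuous.

Polarity $K\mapsto K^*$ is a bijection from $\cC$ onto the class of compact convex sets that contain $o$ and differ from $\{o\}$. We write $K_j\to K$ if $K_j^*\to K^*$ in the Hausdorff metric, or equivalently, if the gauges converge locally uniformly. In this case, each compact subset of $\inte K$ eventually lies in $\inte K_j$, and each compact set disjoint from $K$ is eventually disjoint from $K_j$. Moreover, if $\theta_j$ is an outer unit normal of $K_j$ at $x_j$ and $(x_j,\theta_j)\to(x,\theta)$, then $\theta$ is an outer unit normal of $K$ at $x$. The function $r$ is continuous, and by the Blaschke selection theorem, $\{K\in\cC:a\le r(K)\le b\}$ is compact for $0<a\le b<\infty$.

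Let $A(\xi)=|\xi|^{p-2}\xi$. A continuous function $u\in W^{1,p}_{\mathrm{loc}}$ is {\em $p$-harmonic} if $\operatorname{div}A(\nabla u)=0$ weakly. We use the comparison principle on bounded open sets, Harnack's inequality, the strong maximum principle, Hopf's lemma in a ball, and the interior $C^{1,\alpha}$ estimates; see \cite{HKM,Tol}. We also use the following {\em strong comparison principle}. If $u\le v$ are $p$-harmonic in a connected open set in which $\nabla u$ does not vanish, then $u<v$ or $u\equiv v$. This holds because near a point of contact, $v-u$ solves a linear uniformly elliptic equation.

\subsection{$p$-harmonic functions vanishing outside a convex set}

Let $K\in\cC$ and let $U\subset\R^n$ be open. A continuous function $u:U\to[0,\infty)$ is {\em admissible for $K$ in $U$} if it is $p$-harmonic in $U\cap\inte K$ and zero in $U\setminus\inte K$. The next four lemmas are of a standard type. In particular, Lemma~\ref{lower} is known for Lipschitz domains; see \cite[Section~2]{LN}. We include proofs, since convexity makes them short.

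\begin{lemma}\label{lip}
Let $u$ be admissible for $K$ in $U$. Then $u$ is locally Lipschitz, and there is a unique Radon measure $\omega[u]$ on $U$, concentrated on $\partial K$, such that
\begin{equation}\label{riesz}
\int\eta\,d\omega[u]=-\int\langle A(\nabla u),\nabla\eta\rangle\,dx
\end{equation}
for Lipschitz functions $\eta$ with compact support in $U$. If $u\le m$ on $B(x,s)\subset U$, then on $B(x,s/2)$ we have
$$|\nabla u|\le cm/s\quad\text{a.e.}\qquad\text{and}\qquad\omega[u]\le c(m/s)^{p-1}\cH.$$
\end{lemma}

\begin{proof}
Let $y\in B(x,s/2)\cap\inte K$ and $d=\dist(y,\partial K)$. If $d\ge s/20$, the interior gradient estimate gives $|\nabla u(y)|\le cm/s$. Otherwise, let $B(a,s/10)$ touch $K$ from outside at a boundary point nearest to $y$. The annulus $s/10<|z-a|<s/5$ lies in $B(x,s)$ and contains $B(y,d)$. Comparing $u$ with the radial $p$-harmonic function equal to $0$ on the inner sphere and $m$ on the outer one, we get $u\le cmd/s$ on $B(y,d)$. Hence again $|\nabla u(y)|\le cm/s$. As $u$ is continuous and vanishes outside $\inte K$, it is Lipschitz on $B(x,s/2)$ with constant $cm/s$.

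The function $u$ is $p$-subharmonic in $U$ and $p$-harmonic in $U\setminus\partial K$, which gives the existence of $\omega[u]$. A cutoff function in \eqref{riesz} shows that $\omega[u](B(y,t))\le c(m/s)^{p-1}t^{n-1}$ whenever $B(y,2t)\subset B(x,s/2)$. This implies the last assertion.
\end{proof}

\begin{lemma}\label{limit}
Let $K_j\to K$ in $\cC$, and let $u_j$ be admissible for $K_j$ in $U$ and locally uniformly bounded. Then a subsequence converges locally uniformly to a function $u$ that is admissible for $K$ in $U$. Along this subsequence, $A(\nabla u_j)\to A(\nabla u)$ in $L^1_{\mathrm{loc}}(U)$ and $\omega[u_j]\to\omega[u]$ vaguely.
\end{lemma}

\begin{proof}
By Lemma~\ref{lip}, the $u_j$ are locally uniformly Lipschitz, so a subsequence converges, and its limit is admissible. The interior estimates give $\nabla u_j\to\nabla u$ in $U\setminus\partial K$. Now use dominated convergence and \eqref{riesz}.
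\end{proof}

\begin{lemma}\label{kato}
Let $u$ and $v$ be admissible in $U$ for $K$ and $L$, respectively. If $u\le v$, then $\omega[u]\le\omega[v]$ on $U\cap\partial K\cap\partial L$.
\end{lemma}

\begin{proof}
We argue as for Kato's inequality. Let $\eta\ge0$ be as in \eqref{riesz}, and put $\zeta_\ee=\max\{1-(v-u)/\ee,0\}$. Since $\langle A(\nabla v)-A(\nabla u),\nabla\zeta_\ee\rangle\le0$ a.e., we have
$$\int\eta\zeta_\ee\,d(\omega[v]-\omega[u])\ge-\int\zeta_\ee\langle A(\nabla v)-A(\nabla u),\nabla\eta\rangle\,dx.$$
As $\ee\to0+$, $\zeta_\ee$ tends to the characteristic function of $Z=\{u=v\}$. The right side tends to $0$, because $\nabla u=\nabla v$ a.e.\ on $Z$. Thus $\omega[u]\le\omega[v]$ on $Z$, which contains $U\cap\partial K\cap\partial L$.
\end{proof}

\begin{lemma}\label{lower}
Let $z\in\partial K$ and $\Lambda\ge1$, and suppose that $K\cap B(z,s)$ contains a ball of radius $s/\Lambda$. If $u$ is admissible for $K$ in $B(z,2s)$, then
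$$\sup_{B(z,s)}u^{p-1}\le c\,s^{p-n}\,\omega[u](B(z,s/\Lambda)),$$
where $c=c(n,p,\Lambda)$.
\end{lemma}

\begin{proof}
We may assume that $s=1$, that the given ball is $B(o,1/\Lambda)$, and that $u\not\equiv0$. Then $u>0$ in the convex set $D=B(z,2)\cap\inte K$, and we normalize so that $u(o)=1$. Harnack's inequality, applied along $[o,x]$, gives
$$u(x)\le c\dist(x,\partial D)^{-N}\quad\text{for }x\in D,$$
where $N=N(n,p,\Lambda)>0$. Let $\delta(x)=3/2-|x-z|$, and let $x_0$ maximize $\delta^Nu$ in $B(z,3/2)$. Then $u\le2^Nu(x_0)$ on $B(x_0,\delta(x_0)/2)$, so Lemma~\ref{lip} implies that $\dist(x_0,\partial D)\ge\delta(x_0)/c$. Therefore $\delta(x_0)^Nu(x_0)\le c$, and hence $u\le c$ on $B(z,5/4)$.

It remains to bound $\omega[u](B(z,1/\Lambda))$ from below. If there were no such bound, compactness and Lemma~\ref{limit} would provide $K\in\cC$, $z\in\partial K\cap B^n$, and $u$ admissible for $K$ in $B(z,6/5)$, with $u(o)=1$ and $\omega[u](B(z,1/\Lambda))=0$. Then $u$ is $p$-harmonic in $B(z,1/\Lambda)$ and $u(z)=0$, so $u$ vanishes in this ball. This is impossible, since $u>0$ in $B(z,6/5)\cap\inte K$.
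\end{proof}

\section{The Green function on closed convex sets}\label{green}

For bounded domains the $p$-Green function is classical; see, e.g., \cite{KV}. We recall a construction that displays the properties we need. Choose $\gamma:(0,\infty)\to\R$ with
$$\gamma'(t)=-\big(\cH(\sphere)\,t^{n-1}\big)^{-1/(p-1)}.$$
Let $K\in\cC$ satisfy $rB^n\subset K\subset RB^n$, and let $0<\ee<r$. Let $u_\ee$ be the continuous function on $\R^n$ that is admissible for $K$ outside $\ee B^n$ and equals
$$t_\ee=\operatorname{cap}_p(\ee B^n,\inte K)^{-1/(p-1)}$$
on $\ee B^n$, where $\operatorname{cap}_p$ is the condenser capacity. This choice of $t_\ee$ makes $\omega[u_\ee]$ a probability measure. Lewis \cite{Lew} proved that the $p$-capacitary function of a bounded convex ring has convex superlevel sets, so $u_\ee$ is quasiconcave. Since $t_\ee$ increases with $K$, so does $u_\ee$. Comparison with balls therefore gives
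\begin{equation}\label{pole}
\gamma(|x|)-\gamma(r)\le u_\ee(x)\le\gamma(|x|)-\gamma(R)\quad\text{for }x\in K,\ |x|\ge\ee.
\end{equation}

By Lemma~\ref{limit}, $u_\ee$ has subsequential limits in $\R^n\setminus\{o\}$ as $\ee\to0+$. Any two of them coincide. Indeed, if $p\le n$, then $\gamma(0+)=\infty$, so by \eqref{pole} their quotient tends to $1$ at $o$, and the comparison principle applies. If $p>n$, then $\gamma(0+)<\infty$ and $t_\ee$ increases to a finite limit $t_0$. For $\ee\le|x|\le r$,
$$t_\ee\,\frac{\gamma(|x|)-\gamma(r)}{\gamma(\ee)-\gamma(r)}\le u_\ee(x)\le t_\ee.$$
Thus every limit tends to $t_0$ at $o$, and the comparison principle applies again.

\begin{definition}
The {\em Green function} of $K\in\cC$ is $G_K=\lim_{\ee\to0+}u_\ee$ if $K$ is bounded, and the increasing limit $G_K=\lim_{R\to\infty}G_{K\cap RB^n}$ in general. The value $G_K(o)=\infty$ is allowed. The {\em $p$-harmonic measure} of $K$ is $\omega_K=\omega[G_K]$.
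\end{definition}

The following lemma shows that $\omega_K$ is well defined.

\begin{lemma}\label{basic}
Let $K,L\in\cC$.

\noindent{\rm(i)} $G_K$ is admissible for $K$ in $\R^n\setminus\{o\}$, positive in $\inte K$, and quasiconcave, with $G_K\le G_K(o)$.

\noindent{\rm(ii)} If $K\subset L$, then $G_K\le G_L$. The construction commutes with orthogonal maps, and $G_{\lambda K}(\lambda x)=\lambda^{(p-n)/(p-1)}G_K(x)$ for $\lambda>0$.

\noindent{\rm(iii)} If $r(K)=1$ and $0<\delta<1$, then $G_K(x)\le c(n,p,\delta)$ for $|x|\ge\delta$.

\noindent{\rm(iv)} The support of $\omega_K$ is $\partial K$, and $\omega_K(\partial K)\le1$. If $\eta$ is Lipschitz, has compact support, and is constant near $o$, then
\begin{equation}\label{flux}
\int\eta\,d\omega_K=\eta(o)-\int\langle A(\nabla G_K),\nabla\eta\rangle\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $K$ is bounded. Then (i), (ii), and $\omega_K(\partial K)=1$ follow from the construction. For \eqref{flux}, apply \eqref{riesz} to $\eta-\eta(o)\chi$, where $\chi$ is a cutoff function equal to $1$ near $K$. For (iii), choose $z\in\partial K\cap\sphere$. Lemma~\ref{lower} with $s=1/2$ and $\Lambda=2$ gives $G_K(3z/4)\le c$. Harnack's inequality in $B(o,1)\setminus\{o\}$ bounds $G_K$ on $\delta\sphere$, and the maximum principle does the rest.

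For unbounded $K$, part (iii) for the sets $K\cap RB^n$ allows us to pass to the limit by Lemma~\ref{limit}. In both cases, Lemma~\ref{lower} shows that the support of $\omega_K$ is all of $\partial K$.
\end{proof}

Equation \eqref{flux} expresses the identity $-\Delta_pG_K=\delta_o-\omega_K$. For $p=2$, $\omega_K$ is harmonic measure at $o$. We next show that no mass escapes to infinity.

\begin{lemma}\label{tail}
For each $\ee>0$ there is an $R=R(n,p,\ee)$ such that
$$\omega_K\big(R\,r(K)B^n\big)>1-\ee\quad\text{for all }K\in\cC.$$
In particular, $\omega_K$ is a probability measure.
\end{lemma}

\begin{proof}
After a dilation and a rotation, $r(K)=1$ and $K\subset H=\{x:x_n\le1\}$. For large $t$, let $m(t)$ be the maximum of $G_H$ on $t\sphere$. The maximum principle for the bounded approximants of $K$ gives $G_K\le m(t)$ outside $tB^n$. By Lemma~\ref{lip}, $|\nabla G_K|\le cm(t)/t$ outside $2tB^n$. Using \eqref{flux} with a cutoff function equal to $1$ on $2tB^n$ and $0$ outside $3tB^n$, we obtain
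$$\omega_K(3tB^n)\ge1-c\,t^{n-p}m(t)^{p-1}.$$
If $|x|=t$ and $\dist(x,\partial H)<t/4$, then Lemma~\ref{lower} with $s=t/4$ yields
$$t^{n-p}G_H(x)^{p-1}\le c\,\omega_H\big(\{y:|y|>t/4\}\big).$$
Harnack's inequality extends this bound to the remaining points of $H\cap t\sphere$. As $\omega_H$ is finite, it follows that $t^{n-p}m(t)^{p-1}\to0$ as $t\to\infty$.
\end{proof}

\begin{lemma}\label{grad}
If $K\in\cC$ is not a halfspace, then $\nabla G_K$ does not vanish in $(\inte K)\setminus\{o\}$.
\end{lemma}

\begin{proof}
Let $x\in(\inte K)\setminus\{o\}$ and $t=G_K(x)$. The strong maximum principle gives $t<G_K(o)$, so the convex set $\{G_K>t\}$ contains $o$ but not $x$. It is therefore disjoint from an open halfspace $H$ with $x\in\partial H$. The function $t-G_K$ is nonnegative and $p$-harmonic in $H\cap\inte K$. Since $K$ is not a halfspace, $H\not\subset K$, and thus $H$ meets $\partial K$. Hence $t-G_K$ is not identically zero in $H\cap\inte K$, and so is positive there. Now apply Hopf's lemma at $x$.
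\end{proof}

\section{The Gauss image of $p$-harmonic measure for closed convex sets}\label{measures}

By Lemma~\ref{lip}, $\omega_K$-almost every point of $\partial K$ is regular.

\begin{definition}
For $K\in\cC$ and Borel sets $E\subset\sphere$, let
$$\mu_p(K,E)=\omega_K\big(\nu_K^{-1}(E)\big).$$
\end{definition}

\begin{proposition}\label{prop}
Let $K\in\cC$.

\noindent{\rm(i)} $\mu_p(K,\cdot)$ is a probability measure, and $\mu_p(\lambda K,\cdot)=\mu_p(K,\cdot)$ for $\lambda>0$.

\noindent{\rm(ii)} $\mu_p(K,\cdot)$ is concentrated on a closed hemisphere if and only if $K$ is unbounded.

\noindent{\rm(iii)} If $K_j\to K$ in $\cC$, then $\mu_p(K_j,\cdot)\to\mu_p(K,\cdot)$ weakly.
\end{proposition}

\begin{proof}
(i) This follows from Lemmas~\ref{basic}(ii) and~\ref{tail}.

\smallskip
(ii) If $K$ contains a ray in the direction $\theta$, then $\langle\nu_K,\theta\rangle\le0$. Suppose that $K$ is bounded, let $\theta\in\sphere$, and put $x=\theta/\|\theta\|_K\in\partial K$. At each regular point $y\in\partial K\cap B(x,r(K))$,
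$$\langle x,\nu_K(y)\rangle\ge h_K(\nu_K(y))-|x-y|>0.$$
By Lemma~\ref{basic}(iv), the open hemisphere centered at $\theta$ has positive measure.

\smallskip
(iii) By Lemmas~\ref{basic}(iii) and~\ref{limit}, each subsequence has a further subsequence along which $G_{K_j}\to u$ and $\omega_{K_j}\to\omega[u]$ vaguely, where $u$ is admissible for $K$ in $\R^n\setminus\{o\}$. The total mass of $\omega[u]$ is at most $1$. If $0<\lambda<1$ and $R>0$, then $\lambda(K\cap RB^n)\subset K_j$ for large $j$, so $u\ge G_{\lambda(K\cap RB^n)}$. Letting $\lambda\to1$ and then $R\to\infty$, we get $u\ge G_K$. By Lemma~\ref{kato}, $\omega[u]\ge\omega_K$, and since $\omega_K$ has mass $1$, equality holds. Thus the whole sequence $\omega_{K_j}$ converges to $\omega_K$ vaguely, and hence weakly.

It follows that the images of $\omega_{K_j}$ under $x\mapsto(x,\nu_{K_j}(x))$ form a tight sequence of measures on $\R^n\times\sphere$. Any subsequential limit has first marginal $\omega_K$ and is concentrated on pairs $(x,\theta)$ such that $\theta$ is an outer normal of $K$ at $x$. Since $\omega_K$-almost every point is regular, the limit is the image of $\omega_K$ under $x\mapsto(x,\nu_K(x))$. Taking second marginals proves (iii).
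\end{proof}

We turn to the monotonicity of $p$-harmonic measure, which leads to uniqueness.

\begin{lemma}\label{strict}
Let $M,L\in\cC$ with $M\subset L$ and $M\ne L$. Then there is a $\lambda>1$ such that $\omega_L\ge\lambda^{p-1}\omega_M$ on $\partial M\cap\partial L$.
\end{lemma}

\begin{proof}
If $M$ is a halfspace, then $\partial M\cap\partial L=\emptyset$. Otherwise, Lemma~\ref{grad} and the strong comparison principle show that either $G_M<G_L$ or $G_M\equiv G_L$ in $(\inte M)\setminus\{o\}$. The second alternative is impossible, since $G_M=0<G_L$ on the nonempty set $\partial M\cap\inte L$.

Let $\delta=r(M)/2$, and choose $\lambda>1$ so that $G_L\ge\lambda G_M$ on $\delta\sphere$. For large $R$, the comparison principle in $\inte(M\cap RB^n)\setminus\delta B^n$ gives $G_L\ge\lambda G_{M\cap RB^n}$ outside $\delta B^n$. Hence $G_L\ge\lambda G_M$ there. The result follows from Lemma~\ref{kato}, since $\omega[\lambda G_M]=\lambda^{p-1}\omega_M$.
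\end{proof}

\begin{theorem}\label{unique}
If $K,L\in\cC$ and $\mu_p(K,\cdot)=\mu_p(L,\cdot)$, then $L=\lambda K$ for some $\lambda>0$.
\end{theorem}

\begin{proof}
Suppose not. Then $\{\lambda:\lambda K\subset L\}$ and $\{\lambda:L\subset\lambda K\}$ are disjoint closed proper subsets of $(0,\infty)$, so they do not cover it. After dilating $K$, we may therefore assume that $K\not\subset L$ and $L\not\subset K$.

Let $M=K\cap L$. Its boundary is the disjoint union of
$$X=\partial L\cap\inte K\quad\text{and}\quad Y=\partial K\cap L.$$
The set $X$ is nonempty and relatively open in $\partial M$, so $\omega_M(X)>0$. Consider the Borel set $E=\{\theta\in\sphere:h_K(\theta)>h_L(\theta)\}$. If $\theta$ is an outer unit normal of $L$ at $x\in X$, then $h_L(\theta)=\langle x,\theta\rangle<h_K(\theta)$, so $\theta\in E$. If $\theta$ is an outer unit normal of $K$ at $x\in Y$, then $h_K(\theta)=\langle x,\theta\rangle\le h_L(\theta)$, so $\theta\notin E$. Lemma~\ref{strict} now yields
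\begin{align*}
1=\omega_M(X)+\omega_M(Y)&<\omega_L(X)+\omega_K(Y)\\
&\le\mu_p(L,E)+\mu_p(K,\sphere\setminus E)=1,
\end{align*}
a contradiction.
\end{proof}

\section{The Minkowski problem for discrete measures}\label{discrete}

Let $\theta_1,\dots,\theta_m\in\sphere$ be distinct. They are allowed to lie in a closed hemisphere. For nonzero $z\in[0,\infty)^m$, define
$$P(z)=\{x\in\R^n:z_i\langle x,\theta_i\rangle\le1\text{ for }i=1,\dots,m\}$$
and $f_i(z)=\mu_p(P(z),\{\theta_i\})$. Then $P(z)\in\cC$ and $r(P(z))=1/\max_iz_i$.

\begin{lemma}\label{facets}
The functions $f_1,\dots,f_m$ are continuous, their sum is $1$, and $f_i(z)=0$ if $z_i=0$. If $i\ne j$, then $f_i$ is nonincreasing in $z_j$.
\end{lemma}

\begin{proof}
The measure $\mu_p(P(z),\cdot)$ is concentrated on $\{\theta_i:z_i>0\}$, and $P(z)^*=\conv\{o,z_1\theta_1,\dots,z_m\theta_m\}$ depends continuously on $z$. The first statement thus follows from Proposition~\ref{prop}. Let $z'$ be obtained from $z$ by increasing $z_j$. Then $P(z')\subset P(z)$. If $i\ne j$ and $P(z')$ has a facet with outer normal $\theta_i$, this facet is contained in the corresponding facet of $P(z)$. Hence $f_i(z')\le f_i(z)$, by Lemmas~\ref{basic}(ii) and~\ref{kato}.
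\end{proof}

\begin{theorem}\label{poly}
Let $\mu=\sum_{i=1}^m\lambda_i\delta_{\theta_i}$, where $\lambda_i>0$ and $\sum_i\lambda_i=1$. Then there is a $z\in(0,\infty)^m$ such that $\mu=\mu_p(P(z),\cdot)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{facets}, the set
$$Z=\{z\in[0,\infty)^m:z_1=1\text{ and }f_i(z)\le\lambda_i\text{ for }i=2,\dots,m\}$$
is closed and contains $(1,0,\dots,0)$. We claim that for $z\in Z$, the origin stays uniformly away from $\partial P(z)$. Let $R$ be given by Lemma~\ref{tail} with $\ee=\lambda_1$. If $z\in Z$, then $f_1(z)\ge\lambda_1$, and the facet with outer normal $\theta_1$ lies outside $B(o,1)$. Therefore $R\,r(P(z))\ge1$, as claimed. Thus $\max_iz_i\le R$, and $Z$ is compact.

Let $z$ maximize $z_1+\cdots+z_m$ on $Z$. Suppose that $f_j(z)<\lambda_j$ for some $j\ge2$. A small increase in $z_j$ preserves this inequality, by continuity, and preserves the other constraints, by monotonicity. This contradicts maximality. Hence $f_i(z)=\lambda_i$ for $i\ge2$, and then also for $i=1$. In particular, each $z_i$ is positive.
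\end{proof}

\section{The Minkowski problem for general measures}\label{general}

We can now prove the main theorem.

\begin{theorem}\label{main}
For every Borel probability measure $\mu$ on $\sphere$, there is a $K\in\cC$, unique up to dilation, such that $\mu=\mu_p(K,\cdot)$. The map $K\mapsto\mu_p(K,\cdot)$ is a homeomorphism from $\{K\in\cC:r(K)=1\}$ onto the space of Borel probability measures on $\sphere$ with the weak topology.
\end{theorem}

\begin{proof}
Choose finitely supported probability measures $\mu_j$ converging weakly to $\mu$. By Theorem~\ref{poly} and Proposition~\ref{prop}(i), there are polyhedra $P_j\in\cC$ with $r(P_j)=1$ and $\mu_j=\mu_p(P_j,\cdot)$. A subsequence converges to some $K\in\cC$, and Proposition~\ref{prop}(iii) gives $\mu=\mu_p(K,\cdot)$. Uniqueness is Theorem~\ref{unique}. The map in the statement is thus a continuous bijection from a compact space onto a Hausdorff space, and hence a homeomorphism.
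\end{proof}

\begin{corollary}\label{bounded}
For a Borel probability measure $\mu$ on $\sphere$, the following are equivalent:

\noindent{\rm(i)} Every open hemisphere has positive $\mu$-measure.

\noindent{\rm(ii)} $\mu=\mu_p(K,\cdot)$ for a convex body $K$ with $o\in\inte K$.

\noindent The body $K$ is unique up to dilation. It is a polytope if and only if $\mu$ has finite support, and it is origin symmetric if and only if $\mu$ is even.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{main} with Proposition~\ref{prop}(ii). The statement about polytopes follows from Theorem~\ref{poly} and uniqueness. The statement about symmetry follows from uniqueness, $r(-K)=r(K)$, and $\mu_p(-K,E)=\mu_p(K,-E)$.
\end{proof}

This also settles existence in the setting of \cite{AM}, where any positive $p$-harmonic function defined near $\partial K$ and vanishing there may be used. A finite measure satisfying (i) is realized by a multiple of a Green function. Conversely, the boundary measure of any such function has support $\partial K$, by Lemma~\ref{lower}, so the proof of Proposition~\ref{prop}(ii) shows that (i) is necessary when $K$ is bounded.

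\section{The Minkowski problem for measures with a density}\label{density}

In this section $K\in\cC$ satisfies $d\mu_p(K,\cdot)=f\,d\cH$, where $f$ lies between two positive constants. By Proposition~\ref{prop}, we may assume that $r(K)=1$ and $K\subset RB^n$. We write $G=G_K$. Constants may now depend also on $K$, $R$, and the bounds for $f$.

For $\theta\in\sphere$, define
$$\phi(y)=\|y+\theta\|_K\quad\text{and}\quad\Pi(y)=\frac{y+\theta}{\phi(y)}\in\partial K\quad\text{for }y\in\theta^\perp,$$
and let $W=\{y\in\theta^\perp:|y|<2R\}$. No constant below depends on $\theta$. The function $\phi$ is convex and $1$-Lipschitz, with $|y+\theta|/R\le\phi(y)\le|y+\theta|$, and $\Pi$ is bi-Lipschitz on $W$. By Lemma~\ref{lip}, the measure $\sigma(E)=\omega_K(\Pi(E))$ has a bounded density $w$ on $W$, and at each Lebesgue point $y$ of $w$,
\begin{equation}\label{wupper}
w(y)\le c\,s^{1-p}\sup_{B(\Pi(y),s)}G^{p-1}\quad\text{for }0<s\le1/2.
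\end{equation}

We compare $\sigma$ with the Monge--Amp\`ere measure $M_\phi(E)=\cH(\partial\phi(E))$. The outer unit normals of $K$ at $\Pi(y)$ are the vectors $N/|N|$, where
$$N=\xi+\big(\phi(y)-\langle\xi,y\rangle\big)\theta=\xi-\phi^*(\xi)\theta\in\partial K^*,\qquad\xi\in\partial\phi(y),$$
and $\phi^*$ is the Legendre transform. Note that $1/R\le|N|\le1$. On $\partial\phi(W)$, the map $\xi\mapsto N/|N|$ is injective and Lipschitz, with Jacobian $\phi(y)|N|^{-n}$ a.e., where $y=\nabla\phi^*(\xi)$. The unit vectors that are outer normals at more than one point of $\partial K$ form a null set for $\cH$, and hence for $\mu_p(K,\cdot)$. Consequently, the $\omega_K$-measure of a compact subset of $\partial K$ equals the $\mu_p(K,\cdot)$-measure of its set of outer unit normals. For compact $E\subset W$, this gives
\begin{equation}\label{change}
\sigma(E)=\int_{\partial\phi(E)}f(N/|N|)\,\phi(y)\,|N|^{-n}\,d\xi.
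\end{equation}
In particular, $\sigma/c\le M_\phi\le c\,\sigma$ on $W$.

A {\em section} is a nonempty set of the form $S=\{\phi<\ell\}$, where $\ell$ is affine.

\begin{lemma}\label{doubling}
Let $S\subset W$ be a section with centroid $b$, and let $S'=b+\frac34(S-b)$. Then $M_\phi(S)\le cM_\phi(S')$.
\end{lemma}

\begin{proof}
Let $s=\dist(b,\partial S)$. Since $S-b\subset-(n-1)(S-b)$, the set $S$ has width at most $ns$ in some direction. The gradient of $\ell$ is a subgradient of $\phi$ at a minimum point of $\phi-\ell$, so $\ell-\phi$ is $2$-Lipschitz. It vanishes on $\partial S$, and therefore
\begin{equation}\label{height}
\ell-\phi\le2ns\quad\text{on }S.
\end{equation}

Let $y\in S$ be a Lebesgue point of $w$, let $y'=(y+b)/2$, and let $D_y=\theta^\perp\cap B(y',s/4)$. Then $D_y\subset S'$. We claim that
\begin{equation}\label{claim}
w(y)\le c\,s^{1-n}\sigma(D_y).
\end{equation}
Since $w$ is bounded and $\omega_K$ has support $\partial K$, it suffices to consider small $s$.

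Define a homothety by
$$T(x)=\lambda x+(1-\lambda)\Pi(b),\qquad\lambda=\frac{\phi(y)}{\phi(y)+\phi(b)}\ge\frac1c.$$
It maps $\inte K$ into itself. We show that
\begin{equation}\label{homothety}
G(x)\le c\,G(T(x))\quad\text{for }|x|\ge1/2.
\end{equation}
Let $F=\frac12B^n\cup T^{-1}(\frac12B^n)$. Each point of $T(F)$ lies in $K$ at distance at least $\lambda/2$ from $\partial K$, so $G\circ T\ge1/c$ on $F$. By Lemma~\ref{basic}(iii), \eqref{homothety} holds for those $x$ that belong to $F$. It is trivial for $x\notin\inte K$. The comparison principle in $(\inte K)\setminus F$ then proves \eqref{homothety}.

Now $T(\Pi(y))=(y'+\theta)/a$, where $a=(\phi(y)+\phi(b))/2$ satisfies $\phi(y')\le a\le\ell(y')$. By \eqref{height}, $|T(\Pi(y))-\Pi(y')|\le cs$. From \eqref{wupper} and \eqref{homothety} we obtain, for some constant $c_1$,
$$w(y)\le c\,s^{1-p}\sup_{B(\Pi(y'),c_1s)}G^{p-1}.$$
We apply Lemma~\ref{lower} to the ball $B(\Pi(y'),c_1s)$. Its hypothesis holds for all sufficiently large constants $\Lambda$, because $K$ contains the convex hull of $B^n$ and $\Pi(y')$. We take $\Lambda$ so large that also $\partial K\cap B(\Pi(y'),c_1s/\Lambda)\subset\Pi(D_y)$. This proves \eqref{claim}.

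For a fixed point $x$, the points $y$ with $x\in D_y$ lie in a ball of radius $s/2$. Integrating \eqref{claim} over $S$ and using Fubini's theorem, we get $\sigma(S)\le c\,\sigma(S')$, as required.
\end{proof}

The next step is a form of Caffarelli's argument \cite{C91}. We give the details because doubling is available only on sections.

\begin{lemma}\label{holder}
The body $K$ is strictly convex, and $\partial K$ is of class $C^{1,\beta}$ for some $\beta\in(0,1)$.
\end{lemma}

\begin{proof}
Let $\xi\in\partial\phi(y_0)$ and $\psi(z)=\phi(y_0+z)-\phi(y_0)-\langle\xi,z\rangle$. Suppose that $t>0$ and that the section $S=y_0+\{\psi<t\}$ lies in $W$. We claim that there is a constant $\ee>0$ such that
\begin{equation}\label{expand}
\psi(z)\le t/2\quad\text{implies}\quad\psi((1+\ee)z)<t.
\end{equation}
Both \eqref{expand} and the inequality in Lemma~\ref{doubling} are affine invariant. We may thus assume that $S$ lies between balls of radii $1$ and $c$ about its centroid. The function $v(y)=\psi(y-y_0)-t$ vanishes on $\partial S$ and has minimum $-t$. Its subgradients on $S'$ have length at most $4t$, so $M_v(S)\le cM_v(S')\le ct^{n-1}$. Aleksandrov's maximum principle (see \cite[Chapter~2]{Fig}) states that
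$$|v(y)|^{n-1}\le c\dist(y,\partial S)M_v(S)\quad\text{for }y\in S.$$
If $\psi(z)\le t/2$, it follows that $\dist(y_0+z,\partial S)\ge1/c$. Since $|z|\le c$, this proves \eqref{expand}.

First let $y_0$ be a minimum point of $\phi$, and let $\xi=o$. As $\phi(y_0)\le1$, we have $S\subset W$ for $t\le1$. Letting $t\to0+$ in \eqref{expand}, we see that the compact set $\{\psi=0\}$ is mapped into itself by multiplication by $1+\ee$. It is therefore $\{o\}$. The minimum points of $\phi$ correspond under $\Pi$ to the points of $\partial K$ with outer normal $\theta$. Since $\theta$ is arbitrary, $K$ is strictly convex, and hence so is $\phi$.

By compactness, there is now a $t_0>0$ such that $S\subset W$ whenever $|y_0|\le1$ and $t\le t_0$. Taking $t=2\psi(z)$ in \eqref{expand} and iterating, we obtain $\psi(4z)\le c\,\psi(z)$ for $|y_0|\le1$ and $|z|\le1/c$.

Let $g(\tau)=\phi(y_0+\tau e)$, where $e\in\theta^\perp$ is a unit vector, and choose $\xi\in\partial\phi(y_0)$ so that $\langle\xi,e\rangle=g'_+(0)$. For small $s>0$, the measure $g''$ satisfies
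$$g''([s,2s])\le\frac{\psi(4se)}{2s}\le c\,\frac{\psi(se)}{s}\le c\,g''((0,s)).$$
We may vary $y_0$ along the line. Thus, for each short closed interval $I$ corresponding to a segment near $o$, its concentric triple $3I$ satisfies $g''(3I)\ge(1+1/c)\,g''(I)$. Since $g''(\R)\le2$, iteration gives $g''(I)\le c|I|^\beta$ for a constant $\beta\in(0,1)$. Hence
$$\phi(y+z)+\phi(y-z)-2\phi(y)\le c|z|^{1+\beta}$$
for $y$ and $z$ near $o$. The convex function $\phi$ is therefore of class $C^{1,\beta}$ near $o$. As $\theta$ is arbitrary, the lemma follows.
\end{proof}

\begin{theorem}\label{regular}
Let $K\in\cC$ and $d\mu_p(K,\cdot)=f\,d\cH$, where $f\in C^{k,\alpha}(\sphere)$ is positive, $k\ge0$ is an integer, and $0<\alpha<1$. Then $K$ is a convex body whose boundary is of class $C^{k+2,\alpha}$ and has positive Gauss curvature.
\end{theorem}

\begin{proof}
By Lemma~\ref{holder}, $\partial K$ is of class $C^{1,\beta}$. A bounded $p$-harmonic function vanishing on such a boundary has a H\"older continuous gradient up to the boundary \cite{Lie}. By Lemma~\ref{grad}, $G$ is smooth in $(\inte K)\setminus\{o\}$, where it solves the uniformly elliptic equation
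\begin{equation}\label{linear}
\sum_{i,j}a_{ij}G_{ij}=0,\qquad a_{ij}=\delta_{ij}+(p-2)\frac{G_iG_j}{|\nabla G|^2}.
\end{equation}

The gradient does not vanish on $\partial K$ either. To see this, take coordinates centered at a boundary point, with the $x_n$-axis along the inner normal. For large $c_1$ and small $\delta$, the region $\{x:x_n>c_1|x|^{1+\beta},\ |x|<\delta\}$ has closure in $\inte K$, apart from that boundary point. In this region,
$$x_n+x_n^{1+\beta/2}-3c_1|x|^{1+\beta}$$
is a subsolution of the linear equation \eqref{linear}. It is nonpositive where $x_n=c_1|x|^{1+\beta}$, so a small positive multiple of it lies below $G$. Thus the normal derivative of $G$ is nonzero.

The divergence theorem gives $d\omega_K=|\nabla G|^{p-1}\,d\cH$. The Jacobian of $\Pi$ is $|N|\phi^{-n}$, so by \eqref{change}, $\phi$ is an Aleksandrov solution of
\begin{equation}\label{MA}
\det D^2\phi=\frac{|\nabla G\circ\Pi|^{p-1}\,|N|^{n+1}}{\phi^{n+1}\,f(N/|N|)}\quad\text{in }W,
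\end{equation}
where $N=\nabla\phi+(\phi-\langle\nabla\phi,y\rangle)\theta$. The right side is positive and H\"older continuous. By Caffarelli's theorem \cite{C90}, a strictly convex Aleksandrov solution with positive right side of class $C^{0,\alpha'}$, $0<\alpha'<1$, is locally of class $C^{2,\alpha'}$. Hence $\partial K$ is of class $C^{2,\alpha'}$ for some $\alpha'>0$, and has positive Gauss curvature.

Boundary Schauder theory \cite[Chapter~6]{GT} for \eqref{linear} now shows that $G$ is of class $C^2$ up to $\partial K$. The right side of \eqref{MA} is then of class $C^{0,\alpha}$, so $\partial K$ is of class $C^{2,\alpha}$. Finally, suppose that $\partial K$ is of class $C^{j+2,\alpha}$, where $0\le j<k$. By \eqref{linear}, $G$ is of class $C^{j+2,\alpha}$ up to $\partial K$, and the right side of \eqref{MA} is of class $C^{j+1,\alpha}$. Interior Schauder estimates for the differentiated equation show that $\phi$, and hence $\partial K$, is of class $C^{j+3,\alpha}$. Induction completes the proof.
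\end{proof}

\begin{thebibliography}{99}

\bibitem{AGHLV} M.~Akman, J.~Gong, J.~Hineman, J.~Lewis, and A.~Vogel, The Brunn--Minkowski inequality and a Minkowski problem for nonlinear capacity, {\em Mem. Amer. Math. Soc.} {\bf 275} (2022), no.~1348.

\bibitem{AM} M.~Akman and S.~Mukherjee, On the Minkowski problem for $p$-harmonic measures, {\em Calc. Var. Partial Differential Equations} {\bf 64} (2025), Paper No.~36.

\bibitem{Ale} A.~D.~Alexandrov, {\em Convex Polyhedra}, Springer, Berlin, 2005.

\bibitem{BF} K.~J.~B\"or\"oczky and F.~Fodor, The $L_p$ dual Minkowski problem for $p>1$ and $q>0$, {\em J. Differential Equations} {\bf 266} (2019), 7980--8033.

\bibitem{C90} L.~A.~Caffarelli, Interior $W^{2,p}$ estimates for solutions of the Monge--Amp\`ere equation, {\em Ann. of Math.} {\bf 131} (1990), 135--150.

\bibitem{C91} L.~A.~Caffarelli, Some regularity properties of solutions of Monge Amp\`ere equation, {\em Comm. Pure Appl. Math.} {\bf 44} (1991), 965--969.

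\bibitem{CNSXYZ} A.~Colesanti, K.~Nystr\"om, P.~Salani, J.~Xiao, D.~Yang, and G.~Zhang, The Hadamard variational formula and the Minkowski problem for $p$-capacity, {\em Adv. Math.} {\bf 285} (2015), 1511--1588.

\bibitem{Fig} A.~Figalli, {\em The Monge--Amp\`ere Equation and Its Applications}, European Mathematical Society, Z\"urich, 2017.

\bibitem{GHXY} R.~J.~Gardner, D.~Hug, S.~Xing, and D.~Ye, General volumes in the Orlicz--Brunn--Minkowski theory and a related Minkowski problem II, {\em Calc. Var. Partial Differential Equations} {\bf 59} (2020), Paper No.~15.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, {\em Elliptic Partial Differential Equations of Second Order}, Springer, Berlin, 2001.

\bibitem{HKM} J.~Heinonen, T.~Kilpel\"ainen, and O.~Martio, {\em Nonlinear Potential Theory of Degenerate Elliptic Equations}, Oxford University Press, New York, 1993.

\bibitem{HLYZ} D.~Hug, E.~Lutwak, D.~Yang, and G.~Zhang, On the $L_p$ Minkowski problem for polytopes, {\em Discrete Comput. Geom.} {\bf 33} (2005), 699--715.

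\bibitem{J89} D.~Jerison, Harmonic measure in convex domains, {\em Bull. Amer. Math. Soc.} {\bf 21} (1989), 255--260.

\bibitem{J91} D.~Jerison, Prescribing harmonic measure on convex domains, {\em Invent. Math.} {\bf 105} (1991), 375--400.

\bibitem{J96} D.~Jerison, A Minkowski problem for electrostatic capacity, {\em Acta Math.} {\bf 176} (1996), 1--47.

\bibitem{KV} S.~Kichenassamy and L.~V\'eron, Singular solutions of the $p$-Laplace equation, {\em Math. Ann.} {\bf 275} (1986), 599--615.

\bibitem{Lew} J.~L.~Lewis, Capacitary functions in convex rings, {\em Arch. Rational Mech. Anal.} {\bf 66} (1977), 201--224.

\bibitem{LN} J.~L.~Lewis and K.~Nystr\"om, Boundary behaviour for $p$ harmonic functions in Lipschitz and starlike Lipschitz ring domains, {\em Ann. Sci. \'Ecole Norm. Sup.} {\bf 40} (2007), 765--813.

\bibitem{Lie} G.~M.~Lieberman, Boundary regularity for solutions of degenerate elliptic equations, {\em Nonlinear Anal.} {\bf 12} (1988), 1203--1219.

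\bibitem{Sch} R.~Schneider, {\em Convex Bodies: The Brunn--Minkowski Theory}, second edition, Cambridge University Press, Cambridge, 2014.

\bibitem{Tol} P.~Tolksdorf, Regularity for a more general class of quasilinear elliptic equations, {\em J. Differential Equations} {\bf 51} (1984), 126--150.

\bibitem{Zhao} Y.~Zhao, The dual Minkowski problem for negative indices, {\em Calc. Var. Partial Differential Equations} {\bf 56} (2017), Paper No.~18.

\end{thebibliography}

\end{document}
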